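# Equivariant homotopy transfer without equivariant homotopies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $P$ be a Koszul operad in modules over a cocommutative Hopf algebra $H$. Bellier proved that $H$-equivariant $P_\infty$-structures transfer along $H$-linear homotopy equivalences. We replace this hypothesis by a weaker one and prove that it is necessary and sufficient. In particular, transfer is possible along all $H$-linear quasi-isomorphisms exactly when the Koszul dual cooperad is $H$-projective in positive weights. This is the case for Batalin–Vilkovisky algebras, so there the contracting homotopy need not commute with the BV operator. We deduce that a dg BV-algebra has a minimal model with a strict BV operator if and only if its Hodge-to-de Rham spectral sequence degenerates at the second page. We also determine which morphisms of the homotopy category come from equivariant $\infty$-morphisms.

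## 1. Introduction

### 1.1. Setting

Let $k$ be a field of characteristic zero and $H$ a graded cocommutative Hopf algebra. A *module* is an unbounded, homologically graded dg $H$-module. Maps and homotopies are $H$-linear unless stated otherwise. The functors $\otimes$ and $\operatorname{Hom}$ are taken over $k$ and carry the usual $H$-actions, so that
$$\operatorname{Hom}_H(X\otimes Y,Z)=\operatorname{Hom}_H(X,\operatorname{Hom}(Y,Z)).$$
An *$H$-equivalence* is a chain map that is invertible in the homotopy category $\mathsf K(H)$ of modules. The derived category is $\mathsf D(H)$.

Operads and cooperads live in modules and vanish in arity $0$. They carry a weight grading, preserved by all the structure, whose weight $0$ part is the unit. The *components* of a cooperad $C$ are the modules $C^{(w)}(n)$ of weight $w\ge1$ and arity $n$, and likewise for operads. Koszul operads are quadratic with zero differential. For their components, *projective* means projective as a graded $H$-module.

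Fix a cooperad $C$. A *structure* on a module is an $\Omega C$-algebra structure in modules, and an *algebra* is a module with a structure. For $C=P^{¡}$ these are the $H$-$P_\infty$-algebras of [Be]. We write $F:A\rightsquigarrow B$ for an equivariant $\infty$-morphism and $F_0$ for its linear part. An *isotopy* is an $\infty$-morphism with $F_0=1$.

If there is an $F:(A,\alpha)\rightsquigarrow(B,\beta)$ with $F_0=f$, we call $\alpha$ a *pull-back* of $\beta$ along $f$, and $\beta$ a *push-forward* of $\alpha$.

Let $\mathrm{Ho}$ be the localization of algebras and $\infty$-morphisms at the $\infty$-quasi-isomorphisms. Algebras that are isomorphic in $\mathrm{Ho}$ are *weakly equivalent*. When $\Omega C$ resolves $P$, the category $\mathrm{Ho}$ is the usual homotopy category of dg $P\rtimes H$-algebras (§5).

The main example has $H=\Lambda:=k[\delta]/(\delta^2)$ with $|\delta|=1$. Modules are then mixed complexes $(A,d,\Delta)$. The operad is the Gerstenhaber operad $\mathcal G$, on which $\delta$ sends the product to the bracket. The $\mathcal G$-algebras in mixed complexes are the non-unital dg BV-algebras. The $\Omega\mathcal G^{¡}$-algebras are Bellier's *strict homotopy BV-algebras*.

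### 1.2. Previous results

* Bellier [Be, Theorem A] transfers structures along $H$-equivalences. The body of [Be] also allows one-sided $H$-linear homotopy retracts. These are $H$-equivalences up to a direct summand, which can be given the zero structure. Her Theorem B describes the homotopy category through equivariant $\infty$-morphisms.
* Petersen [Pe], developing Kadeishvili's induction, transfers along any chain map that induces quasi-isomorphisms on the relevant complexes of multilinear maps. Markl and Rogers [MR] classify transfers along homotopy equivalences up to isotopy. The model-categorical transfer theorem of [BM] has (co)fibrancy assumptions on the underlying objects.
* BV structures transfer along arbitrary contractions if one allows higher homotopies for the relations involving $\Delta$ [GTV, DV]. Two sufficient conditions are known for avoiding them on homology. One is Bellier's equivariant contraction. The other is degeneration of the Hodge-to-de Rham spectral sequence at the first page, which gives a homotopy hypercommutative model [DV, DSV].

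The homotopy theory of the operads $P\rtimes H$ themselves is studied in [Wa, CCN, HW].

### 1.3. New results

The first theorem identifies the exact hypothesis for transfer. Like Bellier's hypothesis, it is unchanged when $f$ is replaced by $f\oplus 1_X$.

**Theorem 1.** *Let $C$ be any cooperad and $f:A\to B$ a chain map of modules.*

*(a) Pull-backs along $f\oplus1_X$ exist and are unique up to isotopy, for all modules $X$ and all structures, if and only if $\operatorname{Hom}(M,f)$ is an $H$-equivalence for every component $M$ of $C$.*

*(b) The same holds for push-forwards if and only if $M\otimes f$ is an $H$-equivalence for every component $M$.*

*(c) If the components are finite-dimensional, the conditions in (a) and (b) are equivalent. They are then also equivalent to the mere existence of all pull-backs and push-forwards along all the maps $f\oplus 1_X$.*

Bellier's Theorem A is the case where $f$ itself is an $H$-equivalence. The next theorem says when this hypothesis can be dropped altogether. Its part (iv) sharpens Theorem B.

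**Theorem 2.** *Let $P$ be Koszul and $C=P^{¡}$. The following are equivalent.*

*(i) Every component of $P^{¡}$ is projective.*

*(ii) Along every quasi-isomorphism, pull-backs and push-forwards exist and are unique up to isotopy.*

*(iii) Every dg $P$-algebra structure has a pull-back along every quasi-isomorphism.*

*(iv) Whenever $\phi:A\to B$ is a morphism of $\mathrm{Ho}$ and a chain map $f$ represents its image in $\mathsf D(H)$, there is an $\infty$-morphism $F$ with $F_0=f$ and $[F]=\phi$.*

*These conditions hold if every component of $P$ is projective.*

For all other operads the hypothesis can be dropped after enlarging the resolution.

**Theorem 3.** *For every $H$ and every operad $P$, Koszul or not, there is a quasi-isomorphism $\Omega C\to P$ such that $\Omega C$-algebras satisfy (ii) and (iv).*

For a mixed complex $A$, let $d^r$ be the differentials of the spectral sequence of the $u$-adic filtration on $(A((u)),d+u\Delta)$, where $|u|=-2$. Its first page is $\mathrm H_*(A,d)[u^{\pm1}]$, with $d^1=u\Delta$.

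**Theorem 4.** *The $\Lambda$-operad $\mathcal G$ satisfies the conditions of Theorem 2. Let $A$ be a dg BV-algebra or a strict homotopy BV-algebra.*

*(a) Every mixed complex joined to $A$ by a zigzag of quasi-isomorphisms carries a strict homotopy BV structure weakly equivalent to $A$.*

*(b) $A$ is weakly equivalent to a strict homotopy BV-algebra with $d=0$ if and only if $d^r=0$ for all $r\geq2$.*

*(c) If $\mathrm H_*(A,d)$ is finite-dimensional, then $A$ is weakly equivalent to a finite-dimensional strict homotopy BV-algebra.*

*(d) $A$ is weakly equivalent to a dg BV-algebra satisfying the $d\Delta$-lemma if and only if $d^r=0$ for all $r\ge1$.*

**A correction.** The arXiv version of [Be] asserts that weakly equivalent algebras are always related by a direct equivariant $\infty$-quasi-isomorphism. This is false. Let $\tilde k$ have basis $x,y,z$ in degrees $0,1,2$, with $\Delta x=dz=y$ and all other values zero. With zero products, $\tilde k\to k$ is a quasi-isomorphism of BV-algebras. But the only map of mixed complexes $k\to\tilde k$ is zero. Theorem 2(iv) shows that for BV-algebras this linear obstruction is the only one.

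**Credit for methods.** The induction in Proposition 3.1 is that of Kadeishvili and Petersen [Pe]. Testing a map after tensoring with a fixed module comes from the theory of relative projectivity of Okuyama and Carlson–Peng [CP]. The freeness of $\mathcal G(n)$ over $\Lambda$ goes back to Getzler [Ge], and its Koszul dual form is central to [DV]. The cell attachment used for Theorem 3 is standard.

## 2. Calculus in one weight

We use the coalgebraic description of structures and $\infty$-morphisms [LV, §§10.1–10.2], [Be]. Put
$$C^{(w)}(A)=\bigoplus_n C^{(w)}(n)\otimes_{S_n}A^{\otimes n},\qquad L^w(A,B)=\operatorname{Hom}_H(C^{(w)}(A),B).$$
Write $\partial$ for the differential of $L^w$. Write $d$ for the internal differential of $C(A)=\bigoplus_{w\ge0}C^{(w)}(A)$, and $\mathrm{pr}$ for the projection onto $C^{(0)}(A)=A$. For a chain map $f$, let $f_*$ be postcomposition with $f$ and $f^*$ precomposition with $C^{(w)}(f)$.

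A family $\alpha=(\alpha_w\in L^w(A,A))_{w\ge1}$ of degree $-1$ extends to a coderivation $\hat\alpha$ of $C(A)$. Put $D_\alpha=d+\hat\alpha$. A family $F=(F_w\in L^w(A,B))_{w\geq0}$ of degree $0$ extends to a coalgebra map $\hat F:C(A)\to C(B)$. We always assume that $f=F_0$ is a chain map.

For arbitrary such families $\alpha,\beta,F$, define
$$R(\alpha)=\mathrm{pr}\,D_\alpha^2,\qquad \Theta(F)=D_\beta\hat F-\hat FD_\alpha,\qquad E(F)=\mathrm{pr}\,\Theta(F).$$
Structures are the solutions of $R(\alpha)=0$, and $\infty$-morphisms are the solutions of $E(F)=0$. In weight $w\ge1$,
$$R_w(\alpha)=\partial\alpha_w+r_w,\qquad E_w(F)=\partial F_w+f^*\beta_w-f_*\alpha_w+e_w. \tag{1}$$
Here $r_w$ and $e_w$ involve only the parts of the families of weight less than $w$. Each of their terms contains some $\alpha_v$ or $\beta_v$ with $v<w$. So if $F$ is an $\infty$-morphism between structures that vanish in weights below $w$, then
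$$\partial\alpha_w=0,\qquad\partial\beta_w=0,\qquad \partial F_w=f_*\alpha_w-f^*\beta_w. \tag{2}$$

**Lemma 2.1.** *If $R(\alpha)$, $R(\beta)$ and $E(F)$ vanish in weights below $w$, then $R_w(\alpha)$ and $R_w(\beta)$ are cycles, and*
$$\partial E_w(F)=f^*R_w(\beta)-f_*R_w(\alpha).$$

*Proof.* The map $D_\alpha^2$ is a coderivation and $\Theta=\Theta(F)$ is a coderivation along $\hat F$. Both are therefore determined by their projections. They vanish in weights below $w$, and in weight $w$ they equal $R_w(\alpha)$ and $E_w(F)$, with values in weight $0$. The same holds for $D_\beta^2$. Now restrict to weight $w$ the identities
$$D D^2=D^2D\quad(D=D_\alpha,D_\beta),\qquad D_\beta\Theta+\Theta D_\alpha=D_\beta^2\hat F-\hat FD_\alpha^2. \qquad\square$$

**Lemma 2.2.** *If a structure $\alpha$ vanishes in weights below $v$ and $\alpha_v$ is a boundary, then $\alpha$ is isotopic to a structure vanishing in weights below $v+1$.*

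*Proof.* Write $\alpha_v=\partial g$. Let $G_0=1$, $G_v=g$, and let the other $G_w$ be zero. As for any family with $G_0=1$, the map $\hat G-1$ lowers weight, so $\hat G$ is invertible. Thus $\hat GD_\alpha\hat G^{-1}=D_{\alpha'}$ for a structure $\alpha'$. Applying (2) successively in weights $1,\dots,v$ shows that $\alpha'$ vanishes in these weights. $\square$

**Lemma 2.3.** *Fix $w\ge1$, a chain map $f:A\to B$ and a module $T$.*

*(a) If $\operatorname{Hom}(M,f)$ is an $H$-equivalence for all components $M$ of weight $w$, then $f_*:L^w(T,A)\to L^w(T,B)$ is a quasi-isomorphism.*

*(b) If $M\otimes f$ is an $H$-equivalence for all such $M$, then $f^*:L^w(B,T)\to L^w(A,T)$ is a quasi-isomorphism.*

*Proof.* We have $L^w(X,Y)=\prod_n\operatorname{Hom}_H(C^{(w)}(n)\otimes X^{\otimes n},Y)^{S_n}$, and products and $S_n$-invariants are exact. Part (a) follows by adjunction. For (b), the map $M\otimes f^{\otimes n}$ is a composite of $n$ maps, each isomorphic to the tensor product of $M\otimes f$ with an identity. Hence it is an $H$-equivalence. $\square$

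Call $f$ a *Hom-equivalence* if it satisfies the hypothesis of (a) for all $w\ge 1$, and a *$\otimes$-equivalence* if it satisfies that of (b) for all $w\ge1$. Both classes contain the $H$-equivalences, satisfy two-out-of-three, and are stable under $f\mapsto f\oplus1_X$.

## 3. Sufficiency in Theorem 1

**Proposition 3.1.** *Pull-backs exist along Hom-equivalences. Push-forwards exist along $\otimes$-equivalences.*

*Proof.* Let $\beta$ be given. Suppose $\alpha$ and $F$ have been constructed, with their equations satisfied, in weights below $w$. Set $\alpha_w=0$ and $F_w=0$ provisionally, and put $R=R_w(\alpha)$ and $E=E_w(F)$. Lemma 2.1 gives $\partial R=0$ and $\partial E=-f_*R$. By (1), we must solve
$$R+\partial\alpha_w=0,\qquad E+\partial F_w-f_*\alpha_w=0. \tag{3}$$
Since $f_*$ is injective on homology, there is an $a$ with $\partial a=-R$. Then $E-f_*a$ is a cycle. Since $f_*$ is surjective on homology, $E-f_*a=f_*z-\partial b$ for some $b$ and some cycle $z$. Take $\alpha_w=a+z$ and $F_w=b$.

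For push-forwards, put $R=R_w(\beta)$, so that $\partial E=f^*R$. Choose $a$ with $\partial a=-R$, and write the cycle $E+f^*a$ as $-f^*z-\partial b$ with $z$ a cycle. Take $\beta_w=a+z$ and $F_w=b$. $\square$

The next result lets us divide by an $\infty$-morphism that need not have a homotopy inverse, while prescribing the linear part of the quotient.

**Proposition 3.2.** *Let $Q:A\rightsquigarrow B$ have linear part $q$.*

*(a) Suppose $q$ is a $\otimes$-equivalence. Let $G:A\rightsquigarrow T$, and let $f:B\to T$ be a chain map with $fq$ homotopic to $G_0$. Then there is an $F:B\rightsquigarrow T$ with $F_0=f$ and $[F][Q]=[G]$ in $\mathrm{Ho}$.*

*(b) Suppose $q$ is a Hom-equivalence. Let $G:T\rightsquigarrow B$, and let $f:T\to A$ be a chain map with $qf$ homotopic to $G_0$. Then there is an $F:T\rightsquigarrow A$ with $F_0=f$ and $[Q][F]=[G]$ in $\mathrm{Ho}$.*

*Proof.* **Step 1: split cases.** In (a), assume that $q$ is split injective as a map of graded $H$-modules and that $fq=G_0$. We construct $F$ with $FQ=G$.

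The map $q^*:L^w(B,T)\to L^w(A,T)$ is a surjective quasi-isomorphism, so its kernel is acyclic. Suppose $F$ is constructed in weights below $w$. The element $(FQ)_w$ is $q^*F_w$ plus terms already determined. So we can choose $F_w$ with $(FQ)_w=G_w$.

By Lemma 2.1, $E_w(F)$ is a cycle. Since $\Theta(FQ)=\Theta(F)\hat Q$, we have
$$q^*E_w(F)=E_w(FQ)=E_w(G)=0.$$
Hence $E_w(F)=-\partial b$ with $q^*b=0$. Replacing $F_w$ by $F_w+b$ completes the inductive step.

In (b), assume that $q$ is split surjective as a graded map and that $qf=G_0$. The same argument, using $q_*$ and $\Theta(QF)=\hat Q\Theta(F)$, gives $F$ with $QF=G$.

**Step 2: proof of (a).** Let $J$ be the cone of $1_A$, with the zero structure. The inclusion $j:A\to J$ is split injective as a graded map. It has the form $j=ds+sd$, and every null-homotopic map out of $A$ factors through it. The map
$$\xi=ds\,\mathrm{pr}+s\,\mathrm{pr}\,D_\alpha:C(A)\to J$$
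satisfies $d\xi=\xi D_\alpha$. So it is an $\infty$-morphism $A\rightsquigarrow J$ with linear part $j$.

Give $B\oplus J$ the product structure. The inclusion $\iota$ of $B$ and the projection $\pi$ onto $B$ are strict morphisms and $H$-equivalences. They are mutually inverse in $\mathrm{Ho}$. The $\infty$-morphism $Q'=(Q,\xi)$ satisfies $\pi Q'=Q$. Its linear part is a $\otimes$-equivalence and is split injective as a graded map.

Write $G_0-fq=tj$ with $t:J\to T$ a chain map. Step 1 gives $F'$ with linear part $(f,t)$ and $F'Q'=G$. Put $F=F'\iota$. Then $F_0=f$ and $[F][Q]=[F'][\iota][\pi][Q']=[G]$.

**Step 3: proof of (b).** Now let $J$ be the desuspended cone of $1_B$, with the zero structure. The projection $e:J\to B$ is split surjective as a graded map, and $G_0-qf=et$ for some chain map $t$.

Apply Step 1(a) to the inclusion $\iota:A\to A\oplus J$. This extends $Q$ to $Q':A\oplus J\rightsquigarrow B$ with linear part $(q,e)$. That map is a Hom-equivalence and is split surjective as a graded map. Step 1(b) gives $F'$ with linear part $(f,t)$ and $Q'F'=G$. Put $F=\pi F'$, where $\pi$ projects onto $A$. Then $F_0=f$ and $[Q][F]=[Q'][\iota][\pi][F']=[G]$. $\square$

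Applying Proposition 3.2 with $f$ the identity shows that the transfers of Proposition 3.1 are unique up to isotopy. This proves the "if" parts of Theorem 1(a) and (b).

## 4. Necessity in Theorem 1

### Test structures

Let $\varphi\in L^w(U,T)$ be a cycle of degree $-1$. Define $\langle\varphi\rangle$ on $U\oplus T$ to be
$$C^{(w)}(U\oplus T)\to C^{(w)}(U)\xrightarrow{\varphi}T\subset U\oplus T$$
in weight $w$, and zero in other weights. It takes values in $T$ and kills every term with an input in $T$. Hence its composites with itself vanish, and it is a structure. We use two facts.

**(A)** Let $g:U\to U'$ and $g':T\to T'$ be chain maps, and let $\varphi'\in L^w(U',T')$ be another such cycle. If $g'_*\varphi-g^*\varphi'=\partial h$, then $F_0=g\oplus g'$ and $F_w=h$, extended by zero, define an $\infty$-morphism $\langle\varphi\rangle\rightsquigarrow\langle\varphi'\rangle$.

Indeed, $h$ kills inputs in $T$, and its values lie in $T'$, on which $\langle\varphi'\rangle$ vanishes. So all the terms $e_v$ in (1) are zero.

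**(B)** If $\langle\varphi\rangle$ is isotopic to the zero structure, then $\varphi$ is a boundary. This follows from (2).

Finally, let $M=C^{(w)}(n)$ and let $k^{n-1}$ be the trivial module. Then
$$M\otimes T\ \text{ is a direct summand of }\ C^{(w)}(T\oplus k^{n-1}),\ \text{ naturally in }T. \tag{4}$$
It is the part that is linear in each of the $n$ summands $T,k,\dots,k$.

### Proof of (a)

We induct on $w$, assuming the conclusion for components of weight below $w$. For a module $X$, consider
$$f_*:\mathrm H_{-1}L^w(X,A)\to \mathrm H_{-1}L^w(X,B). \tag{5}$$

*Existence of pull-backs makes (5) surjective.* Given a cycle $\varphi\in L^w(X,B)$ of degree $-1$, choose
$$F:(A\oplus X,\alpha)\rightsquigarrow(B\oplus X,\langle\varphi\rangle),\qquad F_0=f\oplus1.$$
Suppose $\alpha$ vanishes in weights below some $v<w$. By (2), $\alpha_v$ is a cycle and $(f\oplus 1)_*\alpha_v$ is a boundary. By induction and Lemma 2.3, $\alpha_v$ is a boundary. Lemma 2.2 removes it by an isotopy, and we compose $F$ with the inverse isotopy.

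We may thus assume that $\alpha$ vanishes in weights below $w$. Restrict (2) to $C^{(w)}(X)$ and project to $B$. This shows that $\varphi$ is homologous to $f_*$ of the cycle $\mathrm{pr}_A\,\alpha_w|_{C^{(w)}(X)}$.

*Uniqueness makes (5) injective.* If $f_*\varphi$ is a boundary, then by (A) both $\langle\varphi\rangle$ and $0$ are pull-backs of the zero structure. So they are isotopic, and $\varphi$ is a boundary by (B).

Take $X=T\oplus k^{n-1}$ and use (4) and adjunction. We find that $\operatorname{Hom}(M,f)$ induces a bijection on $\mathrm H_{-1}\operatorname{Hom}_H(T,-)$ for every module $T$. By Yoneda's lemma it is invertible in $\mathsf K(H)$.

### Proof of (b)

Induct again on $w$. Put $V=k^{n-1}$ and $X=V\oplus T$, and consider
$$(f\oplus 1_V)^*:\mathrm H_{-1}L^w(B\oplus V,T)\to\mathrm H_{-1}L^w(A\oplus V,T). \tag{6}$$

Given a cycle $\varphi$ on the right, push $\langle\varphi\rangle$ forward to a structure $\beta$ on $B\oplus X$. Using Lemma 2.3(b) and Lemma 2.2 as above, we may assume that $\beta$ vanishes in weights below $w$. By (2), the cycle $\mathrm{pr}_T\,\beta_w|_{C^{(w)}(B\oplus V)}$ maps to the class of $\varphi$. So existence makes (6) surjective.

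If a cycle $\varphi'$ on the left maps to a boundary, then $\langle\varphi'\rangle$ is a push-forward of zero by (A). Uniqueness and (B) then make (6) injective.

By (4), the map $M\otimes f$ induces a bijection on $\mathrm H_{-1}\operatorname{Hom}_H(-,T)$ for all $T$. It is therefore an $H$-equivalence.

### Proof of (c)

For finite-dimensional $M$ we have $\operatorname{Hom}(M,f)\cong M^*\otimes f$. By the triangle identities, $M$ is a retract of $M\otimes M^*\otimes M$, and $M^*$ is a retract of $M^*\otimes M\otimes M^*$. Hence $M\otimes f$ is invertible in $\mathsf K(H)$ if and only if $M^*\otimes f$ is. The same holds for right invertibility.

Now assume only existence in both directions, and induct on $w$. The arguments above show that (5) and (6) are surjective. So in $\mathsf K(H)$ the map $M^*\otimes f$ has a right inverse and $M\otimes f$ has a left inverse. Then $M\otimes f$ has both. Thus $M\otimes f$ and $\operatorname{Hom}(M,f)$ are $H$-equivalences, and the induction continues. Theorem 1 is proved. $\square$

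## 5. Transfer along all quasi-isomorphisms

We use three standard facts.

**Rectification** [LV, §§6.6, 11.3–11.4]. Let $\Omega C\to P$ be a weight-preserving quasi-isomorphism, with twisting morphism $\kappa$. Then $\operatorname{Rec}(A)=P(C(A))$, with its twisted differential, is a dg $P$-algebra, functorially for $\infty$-morphisms. Its filtration by total weight has quotients $(P\circ_\kappa C)^{(w)}(A)$, which are acyclic for $w\geq1$.

There is a natural $\infty$-quasi-isomorphism $\eta:A\rightsquigarrow\operatorname{Rec}(A)$. For a dg $P$-algebra there is also a natural strict quasi-isomorphism $\operatorname{Rec}(A)\to A$. All the formulas are $H$-linear, as observed in [Be]. So $\mathrm{Ho}$ is equivalent to the localization of dg $P$-algebras in modules at quasi-isomorphisms.

**Non-equivariant inverses** [LV, Theorem 10.4.4]. For $H=k$ and $P$ Koszul, every $\infty$-quasi-isomorphism admits one in the opposite direction that induces the inverse map on homology.

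**Resolutions** [Ke]. A module $M$ is *K-projective* if $\operatorname{Hom}_H(M,-)$ preserves acyclicity. Every dg module receives a quasi-isomorphism from a K-projective one. A projective graded module with zero differential is K-projective.

### 5.1. K-projective components

**Proposition 5.1.** *If the components of $C$ are K-projective, then (ii) and (iv) of Theorem 2 hold for $\Omega C$-algebras.*

*Proof.* Let $M$ be K-projective and $Z$ acyclic. For every module $X$, the complex
$$\operatorname{Hom}_H(X,\operatorname{Hom}(M,Z))\cong\operatorname{Hom}_H(M\otimes X,Z)\cong\operatorname{Hom}_H(M,\operatorname{Hom}(X,Z))$$
is acyclic, because $\operatorname{Hom}(X,Z)$ is acyclic over the field $k$. Taking $X=\operatorname{Hom}(M,Z)$ shows that this module is contractible. The display also shows that every $M\otimes X$ is K-projective. So the acyclic module $M\otimes Z$ is contractible too.

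Applied to mapping cones, this shows that every quasi-isomorphism is both a Hom-equivalence and a $\otimes$-equivalence. Theorem 1 gives (ii).

For (iv), choose a quasi-isomorphism $q:A'\to A$ with $A'$ K-projective. Pull back the structure to get $Q:A'\rightsquigarrow A$.

We claim that every morphism out of $A'$ in $\mathrm{Ho}$ is represented by an $\infty$-morphism. By induction on the length of a zigzag, it suffices to treat $[S]^{-1}[G]$, where $G$ has source $A'$ and $S$ is an $\infty$-quasi-isomorphism. Since $A'$ is K-projective, $G_0$ lifts through $S_0$ up to homotopy. Proposition 3.2(b) proves the claim.

Write $\phi[Q]=[G]$. The maps $fq$ and $G_0$ agree in $\mathsf D(H)$, so they are homotopic. Proposition 3.2(a) gives $F$ with $F_0=f$ and $[F][Q]=\phi[Q]$. Hence $[F]=\phi$. $\square$

**Corollary 5.2.** *Under the same hypothesis, let $A$ be an algebra and $B$ a module. The isotopy classes of structures on $B$ weakly equivalent to $A$ are in bijection with the orbits of $\operatorname{Aut}_{\mathrm{Ho}}(A)$ on $\operatorname{Iso}_{\mathsf D(H)}(B,A)$.*

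*Proof.* Send $\beta$ to the orbit of the image of any isomorphism $(B,\beta)\to A$ of $\mathrm{Ho}$. Every isomorphism in $\mathsf D(H)$ is a roof $B\leftarrow B'\to A$ of quasi-isomorphisms. Pulling back and then pushing forward proves surjectivity. If $\beta$ and $\beta'$ give the same orbit, some isomorphism $(B,\beta)\to(B,\beta')$ lies over $1_B$. By (iv) it is represented by an isotopy. $\square$

### 5.2. Proof of Theorem 2

Proposition 5.1 shows that (i) implies (ii) and (iv). Clearly (ii) implies (iii).

For the converses, fix $w,n\ge1$. Put $X=k^n$ and $Y=C^{(w)}(X)$, both with zero differential. By (4) it suffices to show that $Y$ is projective.

Choose a surjection $\pi:N\to Y$ from a free graded $H$-module, and let $\tilde Y$ be the cone of $\ker\pi\to N$. The cycles of $\tilde Y$ are exactly $N$, and $\pi$ extends to a quasi-isomorphism $\pi:\tilde Y\to Y$.

**(iii) implies (i).** By induction, assume that the components of weight below $w$ are projective. Give $B=X\oplus s^{-1}Y$ the structure $\beta=\langle s^{-1}\rangle$, where $s^{-1}:C^{(w)}(X)\to s^{-1}Y$ is the tautological map. Put $A=X\oplus s^{-1}\tilde Y$ and $f=1\oplus s^{-1}\pi:A\to B$.

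By (iii), the quasi-isomorphism $\eta_0f$ extends to $(A,\alpha)\rightsquigarrow\operatorname{Rec}(B)$ for some equivariant structure $\alpha$. Compose with a non-equivariant inverse of $\eta$. We obtain a *non-equivariant* $\infty$-morphism $G:A\rightsquigarrow B$ such that $G_0$ and $f$ induce the same map on homology. Since $B$ has zero differential, they agree on cycles.

Suppose $\alpha$ vanishes in weights below some $v<w$. Formula (2), applied over $k$, gives $\partial G_v=G_0\alpha_v$. Since $G_0$ is a $k$-linear homotopy equivalence, $\alpha_v$ is a boundary among $k$-linear maps. Thus its adjoint maps
$$C^{(v)}(m)\to\operatorname{Hom}(A^{\otimes m},A)$$
take values in boundaries. Their sources are projective, so they lift $H$-linearly through the differential. Averaging the lifts over $S_m$ shows that $\alpha_v$ is a boundary in $L^v(A,A)$. By Lemma 2.2, we may therefore assume that $\alpha$ vanishes in weights below $w$.

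Evaluate (2) on $c\in C^{(w)}(X)$. The element $\alpha_w(c)$ is a cycle, so it lies in $X\oplus s^{-1}N$. Also $(\partial G_w)(c)=0$, because $c$ is a cycle and $B$ has zero differential. Since $G_0$ agrees with $f$ on cycles, we get $f\alpha_w(c)=s^{-1}c$. Hence $\alpha_w$ provides an $H$-linear section of $N\to Y$, and $Y$ is projective.

**(iv) implies (i).** Give $X$, $Y$ and $\tilde Y$ the zero structures. Define $G:X\rightsquigarrow Y$ by $G_w=1_Y$ and $G_v=0$ for $v\ne w$. The morphism $[\pi]^{-1}[G]$ has image zero in $\mathsf D(H)$. By (iv) there is an $F:X\rightsquigarrow\tilde Y$ with $[\pi F]=[G]$.

The functor $(A,\alpha)\mapsto\mathrm H_*(C(A),D_\alpha)$ inverts $\infty$-quasi-isomorphisms, by the weight filtration and the Künneth formula. So it factors through $\mathrm{Ho}$. The differentials of $C(X)$ and $C(Y)$ vanish, and therefore $\pi F=G$. By (2), $F_w$ takes values in the cycles $N$. It is thus a section of $N\to Y$.

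**The last assertion.** By Koszulness, the bar construction in weight $w$ and arity $n$ gives an exact sequence of graded $H$-modules
$$0\to P^{¡(w)}(n)\to N_w\to\cdots\to N_1\to0 .$$
Here $N_j$ is a direct sum, over trees with $j$ vertices, of shifted tensor products of components of $P$. The tensor product of a projective module with any graded module is projective, by adjunction. So if the components of $P$ are projective, the sequence splits starting from the right, and $P^{¡(w)}(n)$ is projective. $\square$

**Remark 5.3 (explicit formulas).** Assume (i). Let $f:A\to B$ be $H$-linear. Suppose given a merely $k$-linear chain map $p$ and homotopy $h$ with $pf=1$, $1-fp=dh+hd$ and $hf=0$.

For each component $M$ of arity $n$, choose an $H\otimes k[S_n]$-linear section $\sigma$ of the action map $H\otimes M\to M$, where $H$ acts on the left factor. For a $k[S_n]$-linear map $\psi:M\to\operatorname{Hom}(A^{\otimes n},T)$, put $\Pi\psi=\mathrm{act}\circ(1\otimes\psi)\circ\sigma$. Then $\Pi$ is a projection onto the $H$-linear maps, and it commutes with $\partial$ and $f_*$. The pair $(pE,-hE)$ solves (3) over $k$. Therefore
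$$\alpha_w=\Pi(pE),\qquad F_w=-\Pi(hE)$$
solves it equivariantly. So one may run the usual recursion with a non-equivariant contraction, applying $\Pi$ at each step.

### 5.3. Proof of Theorem 3

We build a quasi-free operad $\mathcal Q$ and a quasi-isomorphism $\rho:\mathcal Q\to P$, one weight at a time. Suppose $\mathcal Q_{w-1}$ has generators of weight below $w$, and $\rho$ is a quasi-isomorphism in those weights. In each arity $n$, choose a K-projective resolution over $H\otimes k[S_n]$,
$$r=(r_1,sr_2):V^{(w)}\to\operatorname{Cone}(\rho^{(w)})=P^{(w)}\oplus s\mathcal Q_{w-1}^{(w)}.$$
The modules $V^{(w)}(n)$ are also K-projective over $H$. Adjoin $V^{(w)}$ freely, with $d_{\mathcal Q}v=dv-r_2v$ and $\rho v=r_1v$. The identities $d_{\mathcal Q}^2=0$ and $\rho d_{\mathcal Q}=d\rho$ say exactly that $r$ is a chain map. The new cone in weight $w$ is the cone of $r$, which is acyclic.

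Let $\mathcal Q$ be the union of the $\mathcal Q_w$. Let $C$ be its bar construction, with the weight grading induced from $\mathcal Q$. Then $\Omega C\to\mathcal Q\to P$ is a quasi-isomorphism [LV, §6.6].

Filter a component of $C$ by the number of generators from $V$ minus the number of bar vertices. The bar differential and $r_2$ both strictly raise this number. The filtration is finite and is split as graded $H$-modules. Its quotients are sums of shifted tensor products of the $V^{(v)}(m)$. These are K-projective by the proof of Proposition 5.1. So the component is K-projective, and Proposition 5.1 applies. $\square$

## 6. Applications

### 6.1. Computing the condition of Theorem 1

In this subsection $P$ is Koszul with finite-dimensional components, and $C=P^{¡}$. Say that $f$ *admits transfer* if it satisfies the equivalent conditions of Theorem 1.

**Corollary 6.1.** *Suppose some component of $P^{¡}$ has a direct summand $N$ of nonzero Euler characteristic. Then only $H$-equivalences admit transfer. This applies whenever $H$ is concentrated in even degrees and $P$ is not the unit operad.*

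*Proof.* The composite $k\to N^*\otimes N\to k$ is multiplication by $\chi(N)$. So $f$ is a retract of $N^*\otimes N\otimes f$. If $H$ is even, take for $N$ the even or the odd part of a nonzero component. $\square$

**Corollary 6.2.** *Let $H=\Lambda$. If $\delta$ is acyclic on every component of $P$, then every quasi-isomorphism admits transfer. Otherwise only $\Lambda$-equivalences do.*

*Proof.* A finite-dimensional graded $\Lambda$-module is a sum of shifts of $\Lambda$ and $k$. Being $\delta$-acyclic, projective, or injective each means that no shift of $k$ occurs. So the first claim follows from Theorem 2.

If all components of $P^{¡}$ are projective, the cobar resolution of each component of $P$ is a finite resolution whose terms are injective. It splits starting from the left, so the components of $P$ are projective. Hence, in the second case, some component of $P^{¡}$ has a shift of $k$ as a summand. Corollary 6.1 applies. $\square$

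The operad $\mathcal G$ is Koszul [GJ] and falls in the first case. Indeed, $\mathcal G(n)$ is the homology of the configuration space of $n$ points in $\mathbb C$, and $\delta$ is induced by rotation [Ge, SW]. For $n\ge2$, the argument of $z_1-z_2$ splits this space equivariantly as $S^1\times W$, with trivial action on $W$. Hence $\mathcal G(n)\cong\Lambda\otimes\mathrm H_*(W)$ is free.

Intermediate behaviour also occurs. Let $e_m$ be the homology of the little $m$-discs operad, $m\geq2$, which is Koszul [GJ]. Let $H=\mathrm H_*(SO(m))$.

**Corollary 6.3.** *For $P=e_m$ with $m$ odd, $f$ admits transfer if and only if it is an $H$-equivalence. For $m$ even, $f$ admits transfer if and only if it is an $H'$-equivalence, where $H'=\mathrm H_*(SO(m-1))$.*

*Proof.* We use the description of the action in [SW, §5]. For $m$ odd the action is trivial, and Corollary 6.1 applies.

For $m$ even, $H=H'\otimes k[\delta]/(\delta^2)$ with $|\delta|=m-1$. The factor $H'$ acts trivially, and $\delta$ sends the product to the bracket. With degrees read modulo $2$, the pair $(e_m,\delta)$ is $(\mathcal G,\delta)$. By the last assertion of Theorem 2, the components of $e_m^{¡}$ are free over $k[\delta]/(\delta^2)$. So they are sums of shifts of $N=H\otimes_{H'}k$.

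If $f$ is an $H'$-equivalence, then $N\otimes f\cong H\otimes_{H'}f$ is an $H$-equivalence. Conversely, $f$ is a direct summand of $N\otimes f$ over $H'$. $\square$

### 6.2. Proof of Theorem 4

The components of $\mathcal G$ are free, so Theorem 2 applies. Part **(a)** is the surjectivity in Corollary 5.2.

**(b)** The spectral sequence is invariant under quasi-isomorphisms from the first page on. If $d=0$, then $d^r=0$ for $r\ge2$. This proves necessity.

For sufficiency, put $V=\mathrm H_*(A,d)$ with the induced operator $\Delta_1$. By (a), it is enough to join $A$ to $(V,0,\Delta_1)$ by quasi-isomorphisms of mixed complexes.

Homotopy transfer for multicomplexes [DSV, §1] gives a square-zero series $\Delta(u)=\sum_{r\ge1}u^r\Delta_r$ of operators on $V$. It also gives an $\infty$-quasi-isomorphism of multicomplexes from $V$ to $A$. This is a power series of maps that intertwines $\Delta(u)$ with $d+u\Delta$ and whose constant term is a quasi-isomorphism. It identifies the two spectral sequences from the first page on.

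Let $r\ge2$ and suppose $\Delta_j=0$ for $1<j<r$. Then $\Delta_r$ anticommutes with $\Delta_1$, and $d^r$ is induced by $u^r\Delta_r$ on $\mathrm H_*(V,\Delta_1)[u^{\pm1}]$. Since $d^r=0$ and $k$ is a field, $\Delta_r=\Delta_1g-g\Delta_1$ for some $k$-linear $g$ of degree $2r-2$. Conjugating $\Delta(u)$ by $1+u^{r-1}g$ removes $\Delta_r$ and leaves the lower coefficients unchanged.

The product of these conjugators converges $u$-adically. So there is an $\infty$-quasi-isomorphism of multicomplexes from $(V,0,\Delta_1)$ to $A$. For dg algebras over a Koszul operad over $k$, an $\infty$-quasi-isomorphism yields a zigzag of strict quasi-isomorphisms [LV, Theorem 11.4.9]. Applying this to $\Lambda$, viewed as an operad in arity one, gives the required zigzag.

**(c)** Construct a quasi-isomorphism of mixed complexes $A'\to A$ by attaching free $\Lambda$-generators, killing the homology of the mapping cone from the lowest degree upwards. Finitely many generators are needed in each degree. So $A'$ is bounded below and finite-dimensional in each degree.

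Choose $t$ with $\mathrm H_j(A)=0$ for $j>t$. Then $dA'_{t+1}\oplus\bigoplus_{j>t}A'_j$ is an acyclic subcomplex. It is stable under $\Delta$, since $\Delta$ raises degree. The quotient is finite-dimensional, and (a) applies to it.

**(d)** The $d\Delta$-lemma is the equality
$$\ker d\cap\ker\Delta\cap(\operatorname{im}d+\operatorname{im}\Delta)=\operatorname{im}d\Delta .$$
Suppose it holds and $dx=0$. Then $\Delta x=d\Delta y$ for some $y$, and $x-u\Delta y$ is a cycle for $d+u\Delta$. So $d^r=0$ for all $r\ge1$. This implication is classical.

Conversely, suppose $d^r=0$ for all $r\geq1$. By (b), $A$ is weakly equivalent to a strict homotopy BV-algebra $V$ with $d=\Delta=0$. We show that the dg BV-algebra $\operatorname{Rec}(V)$ satisfies the $d\Delta$-lemma.

Its weight filtration is split as graded modules, with quotients $V$ and $Z_w=(\mathcal G\circ_\kappa\mathcal G^{¡})^{(w)}(V)$ for $w\geq1$. In each positive weight and each arity, the Koszul complex is a finite exact sequence of projective $\Lambda$-modules. Hence $Z_w$ is contractible as a mixed complex and projective as a graded module.

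An extension of dg modules that is split as graded modules and has contractible quotient is split. Therefore
$$\operatorname{Rec}(V)\cong V\oplus\bigoplus_{w\ge1}Z_w$$
as mixed complexes. The $d\Delta$-lemma holds trivially on $V$.

Let $h$ be a $\Lambda$-linear contraction of $Z_w$, and let $z\in Z_w$ satisfy $dz=\Delta z=0$. Then $z=dhz$ and $\Delta hz=0$. By projectivity, $hz=\Delta y$ for some $y$. Thus $z=d\Delta y$. $\square$

The operator $\Delta_r$ has degree $2r-1$. So Theorem 4(b) applies, for example, to every dg BV-algebra whose homology lies in three consecutive degrees.

The condition in Theorem 4(b) is strictly weaker than both conditions recalled in §1.2. The mixed complex $\Lambda\oplus\tilde k$ satisfies it, being quasi-isomorphic to $\Lambda\oplus k$, and it has $d^1\neq0$. It has no equivariant contraction onto its homology, because $\Delta$ is injective in degree $0$ on the complex but not on its homology.
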